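\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb,mathrsfs}

\title{Carter-Payne homomorphisms and triangular tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hecke algebras, Specht modules, Carter-Payne homomorphisms, Jantzen filtrations.}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\h}{\mathscr H}
\renewcommand{\O}{\mathscr O}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\la}{\lambda}
\newcommand{\s}{\mathfrak s}
\renewcommand{\t}{\mathfrak t}
\renewcommand{\u}{\mathfrak u}
\renewcommand{\S}{\mathsf S}
\newcommand{\U}{\mathsf U}
\newcommand{\V}{\mathsf V}
\newcommand{\W}{\mathsf W}
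\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Tri}{Tri}
\DeclareMathOperator{\RStd}{RStd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\val}{val}

\begin{document}
\begin{abstract}
We give a short proof of the Carter-Payne theorem for the Iwahori-Hecke algebras of the symmetric groups, for all Carter-Payne pairs and in every characteristic. It rests on one calculation in a generic Specht module. We also deduce the theorems of Lyle and Mathas on composition and on Jantzen filtrations, the second with a sharper bound and with no condition on the differences between the parts.
\end{abstract}
\maketitle

\section{Introduction}
Much of the representation theory of the Iwahori-Hecke algebra $\h$ of the symmetric group $\Sym_n$ concerns its Specht modules $S^\la$, which are indexed by the partitions of~$n$. When $\h$ is not semisimple there can be non-zero maps between different Specht modules, and the best known source of them is a theorem of Carter and Payne. This paper gives a short proof of that theorem, and of the two theorems of Lyle and Mathas~\cite{LM} about the resulting maps.

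Let $\h$ be defined over a field $F$ of characteristic $p\ge0$, with parameter $\zeta\ne0$. We assume that $1+\zeta+\dots+\zeta^{e-1}=0$ for some $e>1$, and take $e$ minimal. Suppose that the partition $\mu$ is obtained from the partition $\la$ of $n$ by moving $\gamma>0$ nodes from row $z$ to row $a$, where $a<z$, and put
\[h=\la_a-\la_z+z-a+\gamma.\]
If $p=0$ let $N=e$. If $p>0$ let $N$ be the least of $e,ep,ep^2,\dots$ which exceeds $\gamma$. Then $(\la,\mu)$ is an \textbf{$(e,p)$-Carter-Payne pair}, with parameters $(a,z,\gamma)$, if $\gamma<N$ and $N$ divides~$h$.

\begin{theorem}[Carter and Payne~\cite{CP}, Dixon~\cite{Dixon}]\label{CarterPayne}
If $(\la,\mu)$ is an $(e,p)$-Carter-Payne pair then there is a non-zero $\h$-module homomorphism $\theta_{\la\mu}\colon S^\la\to S^\mu$.
\end{theorem}

Carter and Payne treated the case $\zeta=1$ using the hyperalgebra methods of Carter and Lusztig~\cite{CL}, and Dixon quantized their argument. Fayers and Martin~\cite{FM} gave a proof with tableaux when $\zeta=1$, and Lyle~\cite{Lyle:CP} did so for all $\zeta$ when $\gamma=1$ or $z=a+1$. Another route goes through quiver Hecke algebras. It covers the case $\gamma<e$~\cite{LM:cyclotomic}, from which Forsberg Conde~\cite{FC} recovers the classical theorem by a change of rings.

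A Carter-Payne pair is \textbf{separated} if $\la_r-\la_{r+1}\ge\gamma$ for $a<r\le z$. For these pairs Lyle and Mathas~\cite{LM}, extending work of Ellers and Murray~\cite{EM}, constructed $\theta_{\la\mu}$ from Jucys-Murphy elements. Their map is determined up to a non-zero scalar, and it agrees with the one constructed below. We fix the scalar in Section~\ref{Composing} and, as they do, we compose maps from left to right.

\begin{theorem}[Lyle and Mathas~\cite{LM}]\label{Composition}
Let $(\la,\sigma)$ and $(\sigma,\mu)$ be separated $(e,p)$-Carter-Payne pairs with parameters $(a,y,\gamma)$ and $(y,z,\gamma)$. Then $(\la,\mu)$ is a separated $(e,p)$-Carter-Payne pair with parameters $(a,z,\gamma)$, and $\theta_{\la\sigma}\theta_{\sigma\mu}=\theta_{\la\mu}$.
\end{theorem}

For the third result, let $q$ be an indeterminate over $F$, put $[k]=(q^k-1)/(q-1)$ for $k\in\mathbb Z$, and let $J^i(S^\mu)$ be the $i$th term of the Jantzen filtration of $S^\mu$.

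\begin{theorem}\label{Jantzen}
Let $(\la,\mu)$ be any $(e,p)$-Carter-Payne pair, and let $\delta$ be the multiplicity of $\zeta$ as a root of $[h][h+1]\cdots[h+\gamma-1]$. Then $\im\theta_{\la\mu}\subseteq J^\delta(S^\mu)$.
\end{theorem}

This contains \cite[Theorem~1.3]{LM}, except that when $\zeta=1$ and $\gamma<p$ the bound printed there has to be lowered by one; see Corollary~\ref{comparison} and the example following it.

Lyle and Mathas reach an explicit formula for $\theta_{\la\mu}$ at the end of a long series of bumping lemmas. We take their formula as a definition. For any pair it can be read as a sum $v_0$ over the tableaux whose entries in each row $r$ are at least $r$. Testing such a sum against the relations of a Specht module, and removing a common factor before specializing, is the method of~\cite{FM}. The key observation here is that, for generic $q$, each defining relation of $S^\la$ sends $v_0$ either to zero or to an explicit scalar times a \emph{coordinate projection of $v_0$ itself}. Since $q$ is generic, only the relations which move a single entry have to be computed. Since a coordinate projection preserves integrality, we can divide $v_0$ by the common factor of its coordinates without ever finding them.

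Section~2 recalls the general facts about Specht modules that we need and proves the three theorems, assuming Proposition~\ref{key} and Lemma~\ref{periodic}. These two statements are proved in Section~3. None of the proofs uses a result from~\cite{LM}.

\section{Carter-Payne homomorphisms and triangular tableaux}
After fixing notation, we construct the maps $\theta_{\la\mu}$ and derive their properties.

\subsection{The Hecke algebra}
Let $\O$ be the localization of $F[q]$ at $(q-\zeta)$. This is a discrete valuation ring with residue field $F$ and field of fractions $K=F(q)$. Write $\pi$ for its maximal ideal and $\val$ for its valuation. Over each of $K$, $\O$ and $F$, the algebra $\h$ has generators $T_1,\dots,T_{n-1}$, subject to the braid relations and $(T_i-q)(T_i+1)=0$. It has a basis $\{T_w\mid w\in\Sym_n\}$ and an anti-automorphism $*$ fixing each $T_i$. Let $\h_{>j}$ be the subalgebra generated by the $T_i$ with $i>j$.

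Set $[k]^!=[1]\cdots[k]$. We often use the identity $[j+k]=[j]+q^j[k]$, and the fact that the Gaussian binomial coefficients $\gauss jk$ lie in $\O$. For $k\ne0$ let $k_p$ be the largest power of $p$ dividing $k$, with $k_p=1$ if $p=0$. If $e\nmid k$ then $\val[k]=0$. If $e\mid k$ then, since $q^k-1=(q^{k/k_p}-1)^{k_p}$,
\begin{equation}\label{valuation}
\val[k]=\begin{cases}k_p,&\text{if }\zeta\ne1,\\ k_p-1,&\text{if }\zeta=1\text{ (so that $e=p$)}.\end{cases}
\end{equation}
Consequently,
\begin{equation}\label{divides}
[x]/[t]\in\pi\qquad\text{whenever $N\mid x$ and $0<|t|<N$.}
\end{equation}

\subsection{Tableaux combinatorics}
For a composition $\alpha$ of $n$ put $\bar\alpha_r=\alpha_1+\dots+\alpha_r$, and write $\rho\trianglerighteq\alpha$ if $\bar\rho_r\ge\bar\alpha_r$ for all $r$. If $0\le t\le\alpha_{d+1}$ let
\[\alpha^{d,t}=(\alpha_1,\dots,\alpha_{d-1},\alpha_d+t,\alpha_{d+1}-t,\alpha_{d+2},\dots).\]

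A \textbf{tableau} $\S$ of shape $\rho$ and type $\alpha$ is a filling of the diagram of the composition $\rho$, weakly increasing along rows, with $\alpha_i$ entries equal to $i$. It is determined by the numbers $\S_r^i$ of entries $i$ in row $r$, so we also regard it as a matrix, and write $E_r^i$ for the matrix units. Symbols such as $\S_r^{>r}$ and $\S^d_{\ge r}$ denote the evident sums of the~$\S_r^i$.

A tableau of partition shape is \textbf{semistandard} if its columns strictly increase, and \textbf{standard} if it also has type $(1^n)$. Let $\RStd(\rho)$ be the set of all tableaux of shape $\rho$ and type $(1^n)$, and let $\t^\rho$ be the one with $1,\dots,n$ in order along its rows. For $\t\in\RStd(\rho)$ let $d(\t)$ be the permutation, acting on the right, which takes each entry of $\t^\rho$ to the corresponding entry of $\t$. Let $\alpha(\t)$ be obtained by replacing each entry of $\t$ by its row index in~$\t^\alpha$.

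Call $\S$ \textbf{triangular} if $\S_r^i=0$ whenever $i<r$, and let $\Tri(\mu,\alpha)$ be the set of triangular tableaux of shape $\mu$ and type $\alpha$. In such a tableau all entries $i\le r$ lie in the first $r$ rows, so
\begin{equation}\label{cut}
\S_{\le r}^{>r}=\bar\mu_r-\bar\alpha_r.
\end{equation}

\subsection{Specht modules}
Let $m_\alpha$ be the sum of the $T_w$ over the Young subgroup $\Sym_\alpha$. For a tableau $\S$ of shape $\rho$ and type $\alpha$ put
\[X_\S=\sum_{\substack{\t\in\RStd(\rho)\\ \alpha(\t)=\S}}m_\rho T_{d(\t)},\qquad
\ell(\S)=\sum_{r<r',\ i>i'}\S_r^i\S_{r'}^{i'},\qquad
[\S]^!=\prod_{r,i}[\S_r^i]^!.\]
These tableaux index the $(\Sym_\rho,\Sym_\alpha)$-double cosets, and $X_\S$ is the sum of the $T_w$ over the double coset of $\S$; see \cite[Prop.~4.4 and (4.6)]{Mathas}. The shortest element of this double coset has length $\ell(\S)$, and each $w$ in it satisfies
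\begin{equation}\label{coset}
m_\rho T_wm_\alpha=q^{\ell(w)-\ell(\S)}[\S]^!X_\S.
\end{equation}

Murphy's basis theorem \cite{Murphy}, \cite[Theorem~4.9]{Mathas} says that $\h m_\alpha$ has a basis consisting of the elements $T_{d(\t)}^*X_\S$, where $\t$ is standard, $\S$ is semistandard of type $\alpha$, and $\t$ and $\S$ have the same shape. For $\alpha=(1^n)$ this is a cellular basis of $\h$, and its elements of shape strictly dominating a partition $\mu$ span an ideal $\h^{\rhd\mu}$. The \textbf{Specht module} $S^\mu$ is the right ideal of $\h/\h^{\rhd\mu}$ generated by the image of $m_\mu$. We add a subscript when the ground ring matters. Write $m_\t$ and $m_\S$ for the images of $m_\mu T_{d(\t)}$ and $X_\S$ in $S^\mu$.

For $1\le t\le\alpha_{d+1}$ let $D_{d,t}(\alpha)$ be the sum of the $T_w$ over the shortest right coset representatives of $\Sym_{\alpha_d}\times\Sym_t$ in the symmetric group on $\{\bar\alpha_{d-1}+1,\dots,\bar\alpha_d+t\}$. Then $m_\alpha D_{d,t}(\alpha)\in\h m_{\alpha^{d,t}}$, and
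\begin{equation}\label{divided}
[t]^!\,m_\alpha D_{d,t}(\alpha)=m_\alpha D_{d,1}(\alpha)D_{d,1}(\alpha^{d,1})\cdots D_{d,1}(\alpha^{d,t-1}).
\end{equation}
To see \eqref{divided}, factorize the shortest coset representatives of $\Sym_{\alpha_d}$ in $\Sym_{\alpha_d+t}$ once through $\Sym_{\alpha_d}\times\Sym_t$ and once through $\Sym_{\alpha_d+1}\subset\Sym_{\alpha_d+2}\subset\cdots$.

We use three general facts, each valid over $K$, $\O$ and $F$.
\begin{enumerate}
\item[(S1)] The $m_\t$ with $\t$ standard form a basis of $S^\mu$. If $\t\in\RStd(\mu)$ then $m_\t T_i=qm_\t$ when $i$ and $i+1$ share a row of $\t$. Otherwise $m_\t T_i$ is a linear combination of $m_\t$ and $m_{\t(i,i+1)}$.
\item[(S2)] $S^\mu m_\alpha$ lies in the span of the $m_\S$ with $\S$ semistandard of type $\alpha$, so it is zero unless $\mu\trianglerighteq\alpha$. These $m_\S$ are sums over disjoint non-empty sets of standard basis elements. If $\alpha\rhd\mu$ then $m_\alpha\in\h^{\rhd\mu}$.
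\item[(S3)] The module $S^\la$ is presented by the generator $\xi=m_{\t^\la}$ and the relations $\xi T_i=q\xi$, for $(i,i+1)\in\Sym_\la$, and $\xi D_{d,t}(\la)=0$, for $d\ge1$ and $1\le t\le\la_{d+1}$.
\end{enumerate}
For (S1) see \cite[Cor.~3.4 and Prop.~3.22]{Mathas}. Statement (S2) is read off from Murphy's basis. Statement (S3) is \cite[Theorem~2.3]{Lyle:homs}, the dual form of the kernel intersection theorem of Dipper and James \cite[Theorem~7.5]{DJ}.

\subsection{Constructing Carter-Payne homomorphisms}
Fix a Carter-Payne pair $(\la,\mu)$ with parameters $(a,z,\gamma)$, and set $c_r=\la_r-r$ and $s=\bar\la_a$. Note that $\bar\mu_r-\bar\la_r$ equals $\gamma$ if $a\le r<z$, and is zero otherwise. For $x\in\mathbb Z$ and $0\le k\le\gamma$ define
\[\phi_x(k)=[k]^!\prod_{j=0}^{\gamma-k-1}[x-j].\]
For $0\le t\le\gamma$ define an element of $S^\mu_\O$ by
\begin{equation}\label{v}
v_t=\sum_{\S\in\Tri(\mu,\la^{a,t})}f(\S)\,m_\S,
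\qquad\text{where}\quad f(\S)=\prod_{a<r<z}\phi_{c_z-c_r}(\S_r^{>r}).
\end{equation}
This makes sense because $\S_r^{>r}\le\gamma$ by \eqref{cut}. By \eqref{coset} we have $v_0\in S^\mu_Km_\la$. The next result is the main calculation of the paper, and it is proved in Section~\ref{KeyProof}.

\begin{proposition}\label{key}
Put $b=\la_a+1-h$.
\begin{enumerate}
\item[(a)] If $d\ne a$ and $\la_{d+1}>0$ then $v_0D_{d,1}(\la)=0$.
\item[(b)] If $0\le t<\gamma$ then $v_tD_{a,1}(\la^{a,t})=q^b[h+t]\,v_{t+1}$.
\end{enumerate}
\end{proposition}

Triangular tableaux need not be semistandard, so \eqref{v} does not give the coordinates of $v_t$ in the standard basis. The following lemma is all that we need to know about straightening. Say that $\t\in\RStd(\mu)$ is \textbf{$j$-initial} if $1,\dots,j$ occupy the same nodes in $\t$ as in $\t^\mu$.

\begin{lemma}\label{straighten}
If $\t$ is $s$-initial then $m_\t$ is an $\O$-linear combination of elements $m_\u$, where $\u$ is standard and has the same first $a$ rows as $\t$.
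\end{lemma}

\begin{proof}
Let $w$ be the permutation which takes the first $a$ rows of $\t^\mu$ to those of $\t$ and is increasing on $\{s+\gamma+1,\dots,n\}$. Then $T_{w'}T_w=T_{w'w}$ for every permutation $w'$ of this set, so $m_\t\in m_{\t^\mu}\h_{>s+\gamma}T_w$. By (S3), $m_{\t^\mu}\h_{>s+\gamma}$ is a quotient of $S^{(\mu_{a+1},\mu_{a+2},\dots)}$. Hence it is spanned by the $m_\s$ with $\s$ standard and $(s+\gamma)$-initial. For such $\s$ we have $m_\s T_w=m_{\s w}$, and $\s w$ has the same first $a$ rows as $\t$. Finally, $\s w$ is standard: $w$ preserves the order of the entries below row $a$, and the entries directly above row $a+1$ are at most $s$ because $\mu_{a+1}\le\la_a$.
\end{proof}

For $0\le t\le\gamma$ define a linear map $P_t\colon S^\mu_K\to S^\mu_K$ on the standard basis by
\begin{equation}\label{P}
P_t(m_\t)=\begin{cases}m_\t,&\text{if $\t$ is $(s+t)$-initial},\\0,&\text{otherwise.}\end{cases}
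\end{equation}
Clearly $P_t$ preserves $S^\mu_\O$. By Lemma~\ref{straighten}, formula \eqref{P} also holds for every $s$-initial tableau $\t$, standard or not.

\begin{corollary}\label{projection}
We have $v_0\ne0$, and $v_t=P_t(v_0)$ for $0\le t\le\gamma$.
\end{corollary}

\begin{proof}
By definition $v_0=\sum f(\la(\t))m_\t$, summed over those $\t\in\RStd(\mu)$ for which $\la(\t)$ is triangular. These $\t$ are $s$-initial by \eqref{cut}. Now $\la^{a,t}(\t)$ is triangular if and only if $\la(\t)$ is triangular and $\t$ is $(s+t)$-initial. In that case $\la^{a,t}(\t)$ and $\la(\t)$ agree below row $a$, so $f$ takes the same value on them. Thus $P_t(v_0)=v_t$.

Next, consider the $\t$ in this sum whose row $a$ ends with $\bar\la_z-\gamma+1,\dots,\bar\la_z$. By \eqref{cut}, each row $r\ne a$ of $\la(\t)$ contains only the entry $r$. So there is exactly one such $\t$, and it is standard. By Lemma~\ref{straighten} no other term contributes to the coordinate of $v_0$ at $m_\t$. This coordinate is therefore $\prod_{a<r<z}\phi_{c_z-c_r}(0)$, which is non-zero since $c_z-c_r<0$.
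\end{proof}

\begin{proof}[Proof of Theorem~\ref{CarterPayne}]
As $v_0\ne0$, we can choose $\beta_{\la\mu}\in\O$ so that $u=v_0/\beta_{\la\mu}$ lies in $S^\mu_\O$ but not in $\pi S^\mu_\O$. We check that $u$ satisfies the relations (S3) modulo $\pi$.

Since $u\in S^\mu_Km_\la$, we have $uT_i=qu$ for $(i,i+1)\in\Sym_\la$. If $d\ne a$ then $uD_{d,t}(\la)=0$ by \eqref{divided} and Proposition~\ref{key}(a). If $t>\gamma$ then $uD_{a,t}(\la)\in S_K^\mu m_{\la^{a,t}}=0$ by (S2). Finally, if $1\le t\le\gamma$ then \eqref{divided}, Proposition~\ref{key}(b) and Corollary~\ref{projection} give
\begin{equation}\label{main}
uD_{a,t}(\la)=q^{tb}\gauss{h+t-1}{t}P_t(u)=q^{tb}\,\frac{[h]}{[t]}\gauss{h+t-1}{t-1}P_t(u).
\end{equation}
This lies in $\pi S^\mu_\O$ by \eqref{divides}. Hence there is a homomorphism $\theta_{\la\mu}\colon S^\la_F\to S^\mu_F$ which sends $m_{\t^\la}$ to the non-zero element $u+\pi S^\mu_\O$.
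\end{proof}

By (S2), $u$ is an $\O$-linear combination of the $m_\S$ with $\S$ semistandard of type $\la$. So, as in \cite[Theorems~2.7 and~2.8]{LM}, $\theta_{\la\mu}$ is induced by a linear combination of semistandard homomorphisms.

\begin{example}
Let $\la=(1^4)$ and $\mu=(2,1,1)$, so that $h=4$. Listing tableaux by rows, and using $m_{12/4/3}=-m_{12/3/4}$, we find
\begin{align*}
v_0&=m_{12/3/4}+[-1]m_{12/4/3}+[-2]m_{13/2/4}+[-1][-2]m_{14/2/3}\\
   &=q^{-1}[2]\big(m_{12/3/4}-q^{-1}m_{13/2/4}+q^{-2}m_{14/2/3}\big).
\end{align*}
The common factor $[2]$ appears only after straightening. Taking $u$ to be the element in brackets gives $u(1+T_1)=q^{-2}[4]m_{12/3/4}$, as \eqref{main} predicts.
\end{example}

\begin{remark}
For a separated pair, \eqref{v} with $t=0$ is, up to a scalar, the formula obtained in \cite[Prop.~2.5]{LM}, so $\theta_{\la\mu}$ is the map of Lyle and Mathas. This can also be seen without their calculation. They reduce to $a=1$ and put $\nu=(\la_1+\gamma,\la_2,\dots)$. Their vector is the image, under an $\h$-homomorphism $S^\nu_K\to S^\mu_K$, of $m_{\t^\nu}T_w$, where $\t^\nu w$ is $\t^\la$ with $n+1,\dots,n+\gamma$ added to its first row. Now $T_wT_i=T_iT_w$ for $i<\la_1$, and $T_wT_i=T_{i+\gamma}T_w$ for $\la_1<i<n$. So by (S3) their vector, like $v_0$, is the image of the generator under a homomorphism from $S_K^{(\la_1)}\otimes S_K^{(\la_2,\la_3,\dots)}$ to the restriction of $S^\mu_K$. By Pieri's rule such a homomorphism is unique up to a scalar.
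\end{remark}

\subsection{Composing homomorphisms}\label{Composing}
For $x\in\mathbb Z$ let $\beta_x$ be the last term of least valuation in the list $\phi_x(0),\dots,\phi_x(\gamma)$, and let $\bar\phi_x(k)$ be the image of $\phi_x(k)/\beta_x$ in $F$. The next lemma is proved in Section~\ref{Congruences}.

\begin{lemma}\label{periodic}
The function $\bar\phi_x$ depends only on $x$ modulo $N$. If $N\mid x$ then $\bar\phi_x(\gamma)=1$ and $\bar\phi_x(k)=0$ for $k<\gamma$.
\end{lemma}

Suppose that $(\la,\mu)$ is separated. Then every $\S\in\Tri(\mu,\la)$ is semistandard, because $\S_r^r\ge\mu_{r+1}$ for all $r$ by \eqref{cut}. Moreover, every sequence $(k_r)_{a<r<z}$ with $0\le k_r\le\gamma$ occurs as $(\S_r^{>r})_{a<r<z}$. To see this, fill each row $r$ of $\mu$ with the entry $r$. Then, for $j=1,\dots,\gamma$, list $\{a,z\}\cup\{r\mid k_r\ge j\}$ in increasing order and, for each pair $r<r'$ of consecutive terms, change one entry $r$ in row $r$ to $r'$. By (S2) we may therefore take $\beta_{\la\mu}=\prod_{a<r<z}\beta_{c_z-c_r}$. We make this choice for all separated pairs, so that
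\begin{equation}\label{explicit}
\theta_{\la\mu}(m_{\t^\la})=\sum_{\S\in\Tri(\mu,\la)}\ \prod_{a<r<z}\bar\phi_{c_z-c_r}(\S_r^{>r})\,m_\S.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Composition}]
The values of $h$ for $(\la,\sigma)$ and $(\sigma,\mu)$ are $c_a-c_y+\gamma$ and $c_y-c_z$, and their sum is the value for $(\la,\mu)$. Also $\sigma_r=\la_r$ for $r>y$. Hence $(\la,\mu)$ is a separated Carter-Payne pair.

Since $N\mid c_z-c_y$, Lemma~\ref{periodic} shows that only the tableaux with $\S_y^{>y}=\gamma$ contribute to \eqref{explicit}. By \eqref{cut} these are the tableaux which have no entry greater than $y$ above row $y$. They correspond bijectively to the pairs $(\S',\S'')\in\Tri(\sigma,\la)\times\Tri(\mu,\sigma)$. Here $\S'$ agrees with $\S$ in the rows $r<y$, the tableau $\S''$ agrees with $\S$ in the rows $r\ge y$, and each remaining row $r$ is filled with the entry $r$. By Lemma~\ref{periodic} again, $\bar\phi_{c_z-c_y}(\gamma)=1$ and $\bar\phi_{c_z-c_r}=\bar\phi_{c_y-c_r}$. So the coefficient of $m_\S$ in \eqref{explicit} is the product of the coefficients of $m_{\S'}$ and $m_{\S''}$ in the corresponding formulas for $\theta_{\la\sigma}$ and $\theta_{\sigma\mu}$.

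As $m_{\S'}=m_{\t^\sigma}\sum_{\la(\s)=\S'}T_{d(\s)}$, it remains to show that $m_{\S''}\sum_{\la(\s)=\S'}T_{d(\s)}=m_\S$. If $\sigma(\t)=\S''$ and $\la(\s)=\S'$ then $d(\t)$ fixes $1,\dots,\bar\sigma_y$, while $d(\s)$ fixes all larger numbers. Hence $m_\t T_{d(\s)}=m_\u$, where $\u$ is obtained by writing the first $y$ rows of $\s$ over the entries $1,\dots,\bar\sigma_y$ of $\t$. Since $\bar\sigma_y=\bar\la_y$, each $\u\in\RStd(\mu)$ with $\la(\u)=\S$ arises exactly once in this way.
\end{proof}

\subsection{Jantzen filtrations}
The cell module $S^\mu_\O$ carries a symmetric bilinear form such that $\langle\xi g,\eta\rangle=\langle\xi,\eta g^*\rangle$ for $g\in\h$, and $\xi m_\mu=\langle\xi,m_{\t^\mu}\rangle m_{\t^\mu}$; see \cite[Chapter~2]{Mathas}. By definition, $J^i(S^\mu)$ is the image in $S^\mu_F$ of the submodule
\[\{\xi\in S^\mu_\O\mid\langle\xi,\eta\rangle\in\pi^i\text{ for all }\eta\in S^\mu_\O\}.\]

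For a partition $\rho$ let $m_{\rho|j}$ be the sum of the $T_w$ over $\Sym_\rho\cap\Sym_j$. This is $m_\alpha$ for a composition $\alpha=(\rho_1,\dots,\rho_{r-1},k,1,\dots,1)$ with $k\le\rho_r$ and $\bar\alpha_r=j$. If $\S$ is semistandard of shape $\rho$ and type $\alpha$ then $m_\S=m_\t$ for a $j$-initial tableau $\t$. So (S2) gives
\begin{equation}\label{top}
S^\rho m_{\rho|j}\subseteq m_{\t^\rho}\h_{>j}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Jantzen}]
We work over $\O$ and show that $\langle u,\eta\rangle\in\pi^\delta$ for each $\eta\in S^\mu_\O$. Let $m_1$, $m_2$ and $m_3$ be the sums of the $T_w$ over those $w\in\Sym_\mu$ which permute only $\{1,\dots,s\}$, $\{s+1,\dots,s+\gamma\}$ and $\{s+\gamma+1,\dots,n\}$, respectively. Then $m_\mu=m_1m_2Dm_3$, where $D=D_{a,\gamma}(\la)$, and $um_1=\epsilon u$, where $\epsilon=[\la_1]^!\cdots[\la_a]^!\ne0$.

By \eqref{top}, $\eta m_1=m_{\t^\mu}g^*$ for some $g\in\h_{>s}$, so $\epsilon\langle u,\eta\rangle=\langle u,\eta m_1\rangle=\langle ug,m_{\t^\mu}\rangle$. As $g$ commutes with $m_1$, it follows that
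\[\langle u,\eta\rangle m_{\t^\mu}=\epsilon^{-1}ugm_\mu=ugm_2Dm_3.\]
Since $uD_{d,t}(\la)=0$ for $d>a$, (S3) shows that $u\h_{>s}$ is a quotient of $S^{(\la_{a+1},\la_{a+2},\dots)}$. Applying \eqref{top} to this module, with $j=\gamma\le\la_{a+1}$, gives $ugm_2=ug'$ for some $g'\in\h_{>s+\gamma}$.

The element $g'$ commutes with $D$. By (S1) and \eqref{P}, the $m_\t$ with $\t$ $s$-initial span an $\h_{>s}$-module containing $u$, and each $\xi$ in this module satisfies $P_\gamma(\xi g')=P_\gamma(\xi)g'$ and $P_\gamma(\xi m_2)=[\gamma]^!P_\gamma(\xi)$. So, by \eqref{main},
\begin{align*}
ugm_2D=uDg'&=q^{\gamma b}\gauss{h+\gamma-1}{\gamma}P_\gamma(ugm_2)\\
&=q^{\gamma b}[h][h+1]\cdots[h+\gamma-1]\,P_\gamma(ug).
\end{align*}
This lies in $\pi^\delta S^\mu_\O$, and therefore $\langle u,\eta\rangle\in\pi^\delta$.
\end{proof}

Following \cite{LM}, set $\val_{e,p}(k)=k_p$ if $e\mid k$, and $\val_{e,p}(k)=0$ otherwise. The bound stated in \cite[Theorem~1.3]{LM}, for separated pairs, is $\delta_0=\val_{e,p}(h)-\val_{e,p}(\gamma)$.

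\begin{corollary}\label{comparison}
If $\zeta\ne1$ or $\gamma\ge p$ then $\im\theta_{\la\mu}\subseteq J^{\delta_0}(S^\mu)$. If $\zeta=1$ and $\gamma<p$ then $\im\theta_{\la\mu}\subseteq J^{\delta_0-1}(S^\mu)$.
\end{corollary}

\begin{proof}
Apply \eqref{valuation}. If $\zeta\ne1$ then $\delta\ge\val[h]=h_p\ge\delta_0$. If $\zeta=1$ then $\delta\ge h_p-1\ge\delta_0-1$. In this case $h_p-1\ge\delta_0$ when $\gamma=p$, and when $\gamma>p$ the factor $[h+p]$ adds at least one more to~$\delta$.
\end{proof}

The exception cannot be removed. Suppose that $\zeta=1$ and $\gamma<p$. Then $\la=(p-1,\gamma)$ and $\mu=(p-1+\gamma)$ form a separated pair with $h=\delta_0=p$. The module $S^\mu$ is one dimensional, and $\langle m_{\t^\mu},m_{\t^\mu}\rangle=[p-1+\gamma]^!$ has valuation $p-1$. So $J^{\delta_0}(S^\mu)=0$.

\section{Raising operators acting on triangular tableaux}
It remains to prove Proposition~\ref{key} and Lemma~\ref{periodic}. Throughout this section we work over $K$.

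\subsection{Moving one entry}
The next lemma records two instances of the usual multiplication rule in the $q$-Schur algebra. Part~(a) is the simplest case of \cite[Prop.~2.14]{Lyle:CP}, which quantizes \cite[Lemma~5]{FM}.

\begin{lemma}\label{move}\leavevmode
\begin{enumerate}
\item[(a)] If $\S$ has shape $\mu$ and type $\alpha$, and $\alpha_{d+1}>0$, then
\[m_\S D_{d,1}(\alpha)=\sum_{r:\ \S_r^{d+1}>0}\big([\U^d_{\ge r}]-[\U^d_{>r}]\big)m_\U,
\qquad\text{where }\U=\S+E_r^d-E_r^{d+1}.\]
\item[(b)] If $\W$ is a tableau of shape $\mu^{d,1}$ then, in $S^\mu$,
\[0=\sum_{i:\ \W_d^i>0}\big([\U_{d+1}^{\le i}]-[\U_{d+1}^{<i}]\big)m_\U,
\qquad\text{where }\U=\W-E_d^i+E_{d+1}^i.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\U$ comes from a tableau $\V$ by merging two consecutive labels. If $\kappa$ and $\kappa'$ are the types of $\V$ and $\U$ then $m_{\kappa'}=m_\kappa D$, where $D$ is the sum over the shortest coset representatives. Applying \eqref{coset} to both tableaux, with $w$ the shortest element of the double coset of $\V$, gives
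\[X_\V D=q^{\ell(\V)-\ell(\U)}\frac{[\U]^!}{[\V]^!}X_\U.\]
If instead $\U$ comes from $\V$ by merging two consecutive rows, and $\kappa$ and $\kappa'$ are the shapes, then the same expression equals $D^*X_\V$.

For (a), splitting the double coset of $\S$ gives $X_\S=\sum_rX_\V$, where $\V$ is obtained by relabelling one entry $d+1$ in row $r$ as $d+\frac12$. Now merge the label $d+\frac12$ with $d$. Here $D=D_{d,1}(\alpha)$, and the coefficient above is $q^{\U^d_{>r}}[\U_r^d]=[\U^d_{\ge r}]-[\U^d_{>r}]$.

For (b), similarly $X_\W=\sum_iX_\V$, where $\V$ is obtained by moving one entry $i$ from row $d$ into a new row $d+\frac12$. Merging this row with row $d+1$ produces the coefficient $q^{\U_{d+1}^{<i}}[\U_{d+1}^i]=[\U_{d+1}^{\le i}]-[\U_{d+1}^{<i}]$. So the sum in (b) is the image of $D^*X_\W$. This element lies in $\h^{\rhd\mu}$ by (S2), because $\mu^{d,1}\rhd\mu$.
\end{proof}

\subsection{Collecting terms}\label{KeyProof}
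The only property of $\phi_x$ used in this subsection is the recurrence
\begin{equation}\label{recurrence}
[k]\phi_x(k-1)=[x-\gamma+k]\phi_x(k),\qquad\text{for }1\le k\le\gamma.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{key}]
Let $\alpha=\la^{a,t}$, where $t=0$ if $d\ne a$. We compute $v_tD_{d,1}(\alpha)$. If $d<a$ or $d\ge z$ then this is zero by (S2), since $\mu$ does not dominate $\la^{d,1}$. So assume that $a\le d<z$.

Apply Lemma~\ref{move}(a) to $\S\in\Tri(\mu,\alpha)$. The terms with $r\le d$ are triangular. The only other possible term has $r=d+1$ and coefficient $1$. It is also the term $i=d$, again with coefficient $1$, in Lemma~\ref{move}(b) for $\W=\S+E_d^d-E_{d+1}^{d+1}$. We replace it by minus the sum of the terms with $i>d$, which are triangular. This writes $v_tD_{d,1}(\alpha)$ as a linear combination of the $m_\U$ with $\U\in\Tri(\mu,\alpha^{d,1})$.

Fix such a tableau $\U$ and put
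\[k=\U_d^{>d},\qquad l=\U_{d+1}^{>d+1},\qquad A=\U_d^d=\mu_d-k,\qquad B=\U_{d+1}^{d+1}=\mu_{d+1}-l.\]
By \eqref{cut} we have $k<\gamma\le\mu_d$, so $A>0$. Hence $m_\U$ receives one contribution for each $r\le d$ with $\U_r^d>0$, and one for each $i>d$ with $\U_{d+1}^i>0$. The table lists the tableaux $\S$ which make these contributions. Its last column gives the sums of the coefficients from Lemma~\ref{move}, which telescope.
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
&\S&(\S_d^{>d},\S_{d+1}^{>d+1})&\text{total}\\\hline
r<d&\U-E_r^d+E_r^{d+1}&(k,l)&[\alpha_d+1]-[A]\\
r=d&\U-E_d^d+E_d^{d+1}&(k+1,l)&[A]\\
i=d+1&\U-E_d^d+E_d^{d+1}&(k+1,l)&-[B]\\
i>d+1&\U-E_d^d+E_d^i-E_{d+1}^i+E_{d+1}^{d+1}&(k+1,l-1)&-q^B[l]
\end{array}\]
In every case $\S_j^{>j}=\U_j^{>j}$ for $j\ne d,d+1$, so $f(\S)$ depends only on the line of the table. Let $f^*$ be its value on the two middle lines, and set $C=\mu_z-z+d+1$. We now multiply each line by $f(\S)$ and add.

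The last two lines give $-[C]f^*$. Indeed, if $d+1=z$ then $l=0$ and $B=\mu_z=C$. If $d+1<z$ then \eqref{cut} gives $l\ge\U_{\le d+1}^{>d+1}-\U_{\le d}^{>d}\ge1$. So \eqref{recurrence} applies, and these lines give
\[-\big([B]+q^B[c_z-c_{d+1}-\gamma+l]\big)f^*=-[\mu_{d+1}+c_z-c_{d+1}-\gamma]f^*=-[C]f^*.\]

If $d>a$ then $\alpha_d=\mu_d$, so $[\alpha_d+1]-[A]=q^A[k+1]$. By \eqref{recurrence} the first two lines give
\[\big([A]+q^A[c_z-c_d-\gamma+k+1]\big)f^*=[\mu_d+c_z-c_d-\gamma+1]f^*=[C]f^*.\]
The contributions to $m_\U$ therefore cancel, which proves (a).

If $d=a$ then $A=\alpha_a+1=\la_a+t+1$ by \eqref{cut}, so the first line vanishes. In this case $f^*=f(\U)$ and $C=b$. So $m_\U$ has coefficient $([\la_a+t+1]-[b])f(\U)=q^b[h+t]f(\U)$, which proves~(b).
\end{proof}

This completes the proofs of Theorems~\ref{CarterPayne} and~\ref{Jantzen}.

\subsection{Gaussian integer congruences}\label{Congruences}
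Finally, we prove the lemma used for Theorem~\ref{Composition}.

\begin{proof}[Proof of Lemma~\ref{periodic}]
The second claim is clear when $x=0$. So it suffices to show that $\bar\phi_x=\bar\phi_{x_0}$ when $x\equiv x_0\pmod N$ and $0\le x_0<N$. If $0\le j<\gamma$ and $j\ne x_0$ then, by \eqref{divides},
\[\frac{[x-j]}{[x_0-j]}=1+q^{x_0-j}\frac{[x-x_0]}{[x_0-j]}\in1+\pi.\]
Put $k_0=\gamma-x_0$. If $k\ge k_0$ it follows that $\phi_x(k)/\phi_{x_0}(k)\in1+\pi$. If $0\le k<k_0$ then $\phi_{x_0}(k)=0$, and it is enough to show that $\phi_x(k)/\phi_x(k_0)\in\pi$. By the last display this ratio is a unit multiple of $[x-x_0]\,G(k,k_0-k-1)$, where
\[G(i,j)=\frac{[i]^![j]^!}{[i+j+1]^!}.\]
These fractions form a $q$-analogue of Leibniz's harmonic triangle:
\[G(i,0)=1/[i+1],\qquad G(i,j+1)=G(i,j)-q^{j+1}G(i+1,j).\]
By induction on $j$, $G(i,j)$ is an $\O$-linear combination of $1/[1],\dots,1/[i+j+1]$. Since $k_0\le\gamma<N$, the result now follows from \eqref{divides}.
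\end{proof}

\begin{thebibliography}{99}
\bibitem{CL} R.~W. Carter and G.~Lusztig, \emph{On the modular representations of the general linear and symmetric groups}, Math. Z. \textbf{136} (1974), 193--242.
\bibitem{CP} R.~W. Carter and M.~T.~J. Payne, \emph{On homomorphisms between Weyl modules and Specht modules}, Math. Proc. Cambridge Philos. Soc. \textbf{87} (1980), 419--425.
\bibitem{DJ} R.~Dipper and G.~James, \emph{Representations of Hecke algebras of general linear groups}, Proc. London Math. Soc. (3) \textbf{52} (1986), 20--52.
\bibitem{Dixon} J.~Dixon, \emph{Some results concerning Verma modules}, Ph.D. thesis, Queen Mary, University of London.
\bibitem{EM} H.~Ellers and J.~Murray, \emph{Carter-Payne homomorphisms and branching rules for endomorphism rings of Specht modules}, J. Group Theory \textbf{13} (2010), 477--501.
\bibitem{FM} M.~Fayers and S.~Martin, \emph{Homomorphisms between Specht modules}, Math. Z. \textbf{248} (2004), 395--421.
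\bibitem{FC} M.~Forsberg Conde, \emph{A generalization of Carter-Payne homomorphisms}, preprint, 2025, arXiv:2506.05800.
\bibitem{Lyle:CP} S.~Lyle, \emph{Some $q$-analogues of the Carter-Payne theorem}, J. Reine Angew. Math. \textbf{608} (2007), 93--121.
\bibitem{Lyle:homs} S.~Lyle, \emph{On homomorphisms indexed by semistandard tableaux}, Algebr. Represent. Theory \textbf{16} (2013), 1409--1447. Numbering as in arXiv:1101.3192.
\bibitem{LM} S.~Lyle and A.~Mathas, \emph{Carter-Payne homomorphisms and Jantzen filtrations}, J. Algebraic Combin. \textbf{32} (2010), 417--457. Statements and numbering as in arXiv:0912.2038.
\bibitem{LM:cyclotomic} S.~Lyle and A.~Mathas, \emph{Cyclotomic Carter-Payne homomorphisms}, Represent. Theory \textbf{18} (2014), 117--154.
\bibitem{Mathas} A.~Mathas, \emph{Iwahori-Hecke algebras and Schur algebras of the symmetric group}, University Lecture Series \textbf{15}, Amer. Math. Soc., Providence, RI, 1999.
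\bibitem{Murphy} G.~E. Murphy, \emph{The representations of Hecke algebras of type $A_n$}, J. Algebra \textbf{173} (1995), 97--121.
\end{thebibliography}
\end{document}
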